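\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\ulim}{\operatorname*{ulim}}\title[Noise sensitivity and sharp thresholds]{Noise sensitivity, gauge symmetry and\\ sharp thresholds on the Nishimori line}
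\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that optimal decoding of degenerate binary linear codes has a sharp threshold under Gaussian noise, provided the symmetry group has large orbits. The non-degenerate case is a theorem of Tillich and Z\'emor, whose proof needs a monotonicity that degeneracy destroys. We replace it by a criterion of Benjamini--Kalai--Schramm type for real functions with a gauge symmetry.

The result applies to toric codes and to the Ising spin glass with Gaussian couplings on the Nishimori line, in every dimension $d\ge2$. Outside a window of vanishing width, the domain wall free energy on a large torus tends either to zero or to infinity. In this sense there is no intermediate phase.
\end{abstract}

\maketitle

\section{Introduction}

A family of codes has a \emph{sharp threshold} when the probability of correct decoding rises to one across a vanishing range of noise levels. The notion belongs to statistical physics as much as to coding theory. Optimal decoding of a topological quantum code is a disordered spin system on the Nishimori line, and it succeeds when domain walls have a large free energy \cite{DKLP}.

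General sharp threshold theorems for codes rely on monotonicity. This is available when the noise consists of erasures, or when the receiver must identify a whole codeword. Quantum codes are \emph{degenerate}: only a coset is to be identified, the decoder compares partition functions, and success is not a monotone event. Could there be an interval of noise levels on which the logical information is neither lost nor recovered? For binary codes such as the toric code the answer is usually taken to be no, but we know of no proof for any noise other than erasures. For the $\Z_q$ toric code with $q$ large, such an interval is predicted to exist \cite{VL}.

In this paper we settle the question for \emph{Gaussian noise}. We show that \emph{every sequence of binary codes whose symmetry group has large orbits has a sharp threshold} (Theorem~\ref{th:sharp}). No geometry, locality or distance assumption is needed.

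Caravenna and Donadini \cite{CD} control real functions of non-binary variables through influences and hypercontractivity, show that the components of bounded degree vanish, and deduce asymptotic independence. We reach similar conclusions for decoders. The main step is a noise sensitivity criterion for functions with a gauge symmetry, in which \emph{the largest influence takes the place of the sum of squared influences} (Theorem~\ref{th:ns}).

These results are stated in Section~\ref{sec:main}. In Section~\ref{sec:appl} we apply them to the spin glass on the Nishimori line (Theorem~\ref{th:EA}) and to toric codes (Theorem~\ref{th:toric}). For bit-flip noise, that is $\pm J$ couplings, we obtain only a partial result (Proposition~\ref{th:flip}), and sharpness remains open.

Sections~\ref{sec:general}--\ref{sec:sharp} contain the proofs. Two routine arguments are placed in the appendices.

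\section{Main results for decoding thresholds}\label{sec:main}

We begin with what is known.

\subsection{Monotone setting}

Suppose that the receiver must identify a codeword of a binary linear code. Reducing the noise on any coordinate can only help the maximum likelihood decoder. Tillich and Z\'emor combined this fact with isoperimetry to prove a sharp threshold whenever the minimum distance diverges, first for bit-flip noise \cite{TZ00} and then for Gaussian noise \cite{TZ04}.

For erasures, the recovery of any linear functional of the codeword is a monotone Boolean function of the erasure pattern. Symmetry then gives a sharp threshold by the theorem of Friedgut and Kalai \cite{FK}, as was exploited in \cite{KKMPSU}.

Beyond erasures, sharp thresholds for a single bit were obtained for Reed--Muller codes by Reeves and Pfister \cite{RP} and by Abbe and Sandon \cite{AS}. These proofs compare weakly correlated estimates of the bit, which come from nested copies of the code; see \cite{PR}. Topological codes are not known to have such a structure.

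For degenerate codes, the correspondence with disordered spin systems was found in \cite{DKLP} and developed in \cite{KP,CF}. Contour arguments give successful decoding at low noise (see \cite{DKLP}, and \cite{Bao} for a recent general version), and percolation arguments give failure at high noise (see \cite{AMMSS}). They leave a range of noise levels undecided. Our aim is to describe decoding throughout that range.

\subsection{Our setting}\label{sec:setting}

Let $\T$ be a finite set. We view $\{\pm1\}^\T$ as a group under the coordinatewise product, with identity $\one$. It acts on $y\in\R^\T$ by $(cy)_j=c_jy_j$. A \emph{code} is a pair of subgroups
\[
S\subsetneq C\subseteq\{\pm1\}^\T .
\]
We call $L=C/S$ the \emph{logical group}, denote its identity by $1$, and write $[c]$ for the class of $c$. The code is non-degenerate if $S=\{\one\}$. A character $\chi:L\to\{\pm1\}$, which we also view as a character of $C$, is a \emph{logical bit}.

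Let $X$ be uniform on $C$, and let $\omega=(\omega_j)_{j\in\T}$ be independent standard Gaussians, independent of $X$. At \emph{level} $t>0$ the receiver observes
\begin{equation}\label{eq:channel}
Y=\sqrt t\,X+\omega .
\end{equation}
The posterior probability of the class $\ell\in L$ is $\pi_\ell(Y)$, where
\begin{equation}\label{eq:post}
\pi_\ell(y):=\frac{\cZ_\ell(y)}{\cZ(y)},\qquad
\cZ_\ell(y):=\sum_{c\in\ell}e^{\sqrt t\langle c,y\rangle},\qquad
\cZ:=\sum_{\ell\in L}\cZ_\ell .
\end{equation}
We study the optimal success probability and the correlation of a logical bit with its estimate:
\begin{equation}\label{eq:pm}
p(t):=\E\Big[\max_{\ell\in L}\pi_\ell(Y)\Big],\qquad
m_\chi(t):=\E\Big[\,\E[\chi(X)\,|\,Y]^2\Big].
\end{equation}
Both are non-decreasing in $t$, because a lower level can be simulated by adding noise. The bit $\chi(X)$ is asymptotically independent of $Y$ when $m_\chi\to0$, and it is recovered when $m_\chi\to1$.

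Let $\Gamma$ be the group of permutations of $\T$ that preserve both $C$ and $S$. It acts on $L$. We set
\[
R:=\text{smallest size of a $\Gamma$-orbit in }\T,\qquad
\kappa:=\text{smallest size of a $\Gamma$-orbit in }L\setminus\{1\}.
\]
For a sequence of codes, all these objects carry an index $N$.

\begin{assumption}\label{hyp}
The codes $(S_N,C_N)_{N\ge1}$ satisfy $R_N\to\infty$.
\end{assumption}

Some assumption is needed. If a logical bit is seen through just one coordinate, then $m_\chi(t)$ increases gradually from $0$ to $1$.

\subsection{Odd functions and influences}

We call $f:\R^\T\to\R$ \emph{$\chi$-odd} if it has the gauge symmetry
\begin{equation}\label{eq:odd}
f(cy)=\chi(c)f(y)\qquad\forall c\in C,\ y\in\R^\T .
\end{equation}
The posterior mean $\sum_\ell\chi(\ell)\pi_\ell$ of $\chi(X)$ is an example. For such $f$, the law of $\chi(X)f(Y)$ does not change if we condition on $X=\one$. So we regard $f$, \emph{at level $t$}, as the function
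\[
\omega\longmapsto f(\sqrt t\,\one+\omega),
\]
and we take all expectations and norms with respect to $\omega$. Let $f=\sum_{k\ge0}f^{(k)}$ be its Wiener chaos decomposition. For $\rho\in(0,1)$ we define the noise operator and the \emph{smoothed influence} of $j\in\T$ by
\begin{equation}\label{eq:inf}
T^\rho f:=\sum_{k\ge0}\rho^kf^{(k)},\qquad
\Inf^\rho_j[f]:=\|\partial_jT^\rho f\|_2^2 .
\end{equation}

\begin{remark}
The $L^1$ influence of \cite{CD} is $\E|\delta_jf|$, where $\delta_jf$ is $f$ minus its average over $\omega_j$. If $|f|\le1$, the Hermite expansion gives $\Inf^\rho_j[f]\le K_\rho\|\delta_jf\|_2^2\le2K_\rho\,\E|\delta_jf|$, with $K_\rho:=\sup_kk\rho^k$.
\end{remark}

\subsection{A criterion for noise sensitivity}

The criterion of Benjamini, Kalai and Schramm \cite{BKS}, and its extension to real functions in \cite{CD}, require the \emph{sum} of the squared influences to vanish. Symmetry alone cannot give this, as the majority function shows. For odd functions we prove that the \emph{largest} influence suffices, unless the bit can be decoded at every higher level.

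\begin{theorem}[Noise sensitivity of odd functions]\label{th:ns}
Fix $0<t<t'$ and let $\rho=\sqrt{t/t'}$. Consider any sequence of codes with logical bits $\chi_N$, and measurable $\chi_N$-odd functions $f_N$ with $|f_N|\le1$, taken at level $t$. Assume that
\begin{equation}\label{eq:nshyp}
\lim_{N\to\infty}\max_{j\in\T_N}\Inf^\rho_j[f_N]=0
\qquad\text{and}\qquad
\limsup_{N\to\infty}m_{\chi_N}(t')<1 .
\end{equation}
Then
\begin{equation}\label{eq:nsconc}
\forall k\ge0:\qquad\lim_{N\to\infty}\|f_N^{(k)}\|_2=0 .
\end{equation}
\end{theorem}

Assumption~\ref{hyp} is not required here. For $k\ge1$, relation \eqref{eq:nsconc} says that the variance spectrum escapes to infinity, which is noise sensitivity under Ornstein--Uhlenbeck noise. The case $k=0$ says that $f_N$ has no advantage in guessing the bit.

The proof is in Section~\ref{sec:ns}, and it has three steps.
\begin{enumerate}
\item The smoothed function is asymptotically a function $\varphi$ of independent Gaussian variables, which are polynomials in $\omega$ with small influences. This is a limiting form of the regularity lemma of De and Servedio \cite{DS}; see also \cite{HMP,Jones,Assaad}.
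\item Each derivative of $\varphi$ can be computed by an operator that commutes with the gauge symmetry. So all derivatives of $\varphi$ are odd.
\item This leaves the possibility that $\varphi$ is antiperiodic, like a cosine. We exclude it by showing that $\varphi$ depends only on gauge invariant variables. We use the Brascamp--Lieb inequality for the law of $Y$ given two replicas, together with the identity $c^2=\one$.
\end{enumerate}
To our knowledge, the last two steps do not appear in the literature.

\subsection{Sharp thresholds}

The following is our main result. It is proved in Section~\ref{sec:sharp}.

\begin{theorem}[Sharp threshold]\label{th:sharp}
Under Assumption~\ref{hyp}, for all $0<t<t'$,
\begin{equation}\label{eq:sharp}
\lim_{N\to\infty}\Big(p_N(t)-\frac1{\kappa_N+1}\Big)^+\big(1-p_N(t')\big)=0 .
\end{equation}
If moreover $\sup_N|L_N|<\infty$, then for any logical bits $\chi_N$,
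\begin{equation}\label{eq:sharpbit}
\lim_{N\to\infty}m_{\chi_N}(t)\,\big(1-m_{\chi_N}(t')\big)=0 .
\end{equation}
\end{theorem}

Since $\kappa_N\ge1$, we obtain in all cases, however many logical bits there are,
\begin{equation}\label{eq:half}
\liminf_{N\to\infty}p_N(t)>\tfrac12\qquad\Longrightarrow\qquad
\lim_{N\to\infty}p_N(t')=1\quad\forall t'>t .
\end{equation}
If $\Gamma$ is transitive on $L\setminus\{1\}$, then $1/(\kappa+1)=1/|L|$ is the success probability of a blind guess. In that case any fixed advantage over guessing at level $t$ gives perfect decoding at level $t'$.

\begin{example}[The constant $\frac12$ is optimal]
Take two blocks of $N$ coordinates. On the first let $C=\{\pm\one\}$ and $S=\{\one\}$. On the second let $C=\{\pm1\}^N$ and $S=\{c:\prod_jc_j=1\}$. The product code has $R_N\ge N$. At every level its first logical bit is recovered and its second is lost, so $p_N(t)\to\frac12$ for all $t$.
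\end{example}

\subsection{Concluding remarks}

Our thresholds are sharp in the sense of Friedgut \cite{Fri}: the window shrinks, but we do not prove that its location converges. The argument is by compactness and gives no rate.

The noise has to be Gaussian for Lemma~\ref{th:replica} below. For bit-flip noise, the law of the observation given two replicas lives on a discrete cube, and we have no substitute for log-concavity. The same lemma uses $c^2=\one$, which is consistent with the behaviour predicted for $\Z_q$ codes in \cite{VL}.

\section{Application to spin glasses and toric codes}\label{sec:appl}

\subsection{Setting}

Let $d\ge2$ and $N\ge3$, and let $\T$ be the edge set of the torus $(\Z/N\Z)^d$. The Ising spin glass with Gaussian couplings on the \emph{Nishimori line} \cite{Nis} has inverse temperature $\beta=\sqrt t$ and independent couplings $J_e$ of mean $\sqrt t$ and variance $1$.

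Define $\tau\in\{\pm1\}^\T$ to equal $-1$ exactly on the edges joining $\{x_1=0\}$ to $\{x_1=1\}$. The periodic and antiperiodic partition functions are
\[
Z^{\rm per}=\sum_{\sigma}e^{\beta\sum_{e=\{x,y\}}J_e\sigma_x\sigma_y},\qquad
Z^{\rm anti}=\sum_{\sigma}e^{\beta\sum_{e=\{x,y\}}\tau_eJ_e\sigma_x\sigma_y},
\]
where $\sigma$ ranges over spin configurations. The \emph{domain wall free energy} is
\[
\Delta_N(t):=\log\big(Z^{\rm per}/Z^{\rm anti}\big).
\]

This fits Section~\ref{sec:setting}. Let $S$ be the group of edge configurations $(\sigma_x\sigma_y)_{\{x,y\}\in\T}$, and let $C=S\cup\tau S$. There is one non-trivial logical bit $\chi$, namely the product of $c$ along a loop in direction $1$. The couplings have the law of $Y$ given $X=\one$, and
\begin{equation}\label{eq:tanh}
m_N(t):=m_\chi(t)=\E\big[\tanh^2(\Delta_N(t)/2)\big]=\E\big[\tanh(\Delta_N(t)/2)\big],
\end{equation}
by \eqref{eq:nishi} below. Translations belong to $\Gamma$, so $R_N\ge N^d$.

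\subsection{Sharp transition for the domain wall}

\begin{theorem}[No intermediate phase]\label{th:EA}
For every $d\ge2$ there are $0<a<b<\infty$ and $t_N\in[a,b]$ such that, for any sequence $s_N>0$, we have in probability
\begin{align*}
\limsup_{N\to\infty}\,(s_N-t_N)<0\quad&\Longrightarrow\quad\Delta_N(s_N)\to0,\\
\liminf_{N\to\infty}\,(s_N-t_N)>0\quad&\Longrightarrow\quad\Delta_N(s_N)\to+\infty .
\end{align*}
\end{theorem}

\begin{proof}
Appendix~\ref{app:bounds} gives $a<b$ with $m_N(a)\to0$ and $m_N(b)\to1$. By continuity, for large $N$ we can choose $t_N\in[a,b]$ with $m_N(t_N)=\frac12$.

It is enough to argue along subsequences on which $t_N\to t_*$. Let $0<\delta<a/2$. For large $N$ we have $m_N(t_*+\delta)\ge\frac12$, so \eqref{eq:sharpbit} gives $m_N(t_*+2\delta)\to1$. Likewise $1-m_N(t_*-\delta)\ge\frac12$, so \eqref{eq:sharpbit} gives $m_N(t_*-2\delta)\to0$. Since $\delta$ is arbitrary and $m_N$ is monotone, $m_N(s_N)$ tends to $0$ in the first case and to $1$ in the second. We conclude by \eqref{eq:tanh}.
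\end{proof}

\begin{remark}[Asymptotic independence]
Apply a uniformly random gauge transformation $J_e\mapsto\sigma_x\sigma_yJ_e$ to the couplings $J$, or to the twisted couplings $\tau J$. The total variation distance between the two resulting laws is $\E|\tanh(\Delta_N/2)|$. So below the window the disorder is asymptotically independent of the twist, and above the window it determines the twist.
\end{remark}

\subsection{Toric codes}

In a CSS quantum code, let $S$ be the group of $X$-type stabilizers, and let $C$ be the group of $X$-type operators that commute with the $Z$-type stabilizers. Then \eqref{eq:channel} describes bit flips with soft information. Take $X=\one$, and flip qubit $j$ when $Y_j<0$. The decoder learns the syndrome and the reliabilities $|Y_j|$, which amounts to learning $Y$ up to the action of $C$. Thus $p(t)$ is the success probability of degenerate maximum likelihood decoding.

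For a toric code, $\T$ is the set of $k$-cells of a cellulated torus, and $C$ and $S$ are the groups of $\Z_2$-valued cocycles and coboundaries. The choice $k=1$ gives the spin glass above. The choice $k=2$, $d=3$ gives the random plaquette gauge model of \cite{DKLP}.

\begin{theorem}[Toric codes]\label{th:toric}
Let $0<t<t'$.
\begin{enumerate}
\item For the toric code on the $k$-cells of $(\Z/N\Z)^d$, with $1\le k<d$, relation \eqref{eq:half} holds, and \eqref{eq:sharpbit} holds for every logical bit.
\item For the toric code on the edges of the $N\times N$ triangular torus,
\[
\lim_{N\to\infty}\big(p_N(t)-\tfrac14\big)\big(1-p_N(t')\big)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $|L|$ does not depend on $N$, and translations give $R_N\to\infty$. On the triangular torus $L\cong\Z_2^2$, and the rotation by $2\pi/3$ permutes the three non-trivial classes cyclically. So $\kappa_N=3$, while $p_N\ge\frac14$. We apply Theorem~\ref{th:sharp}.
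\end{proof}

\subsection{Bit-flip noise}

Let $m^{\rm flip}_\chi(q)$ be defined as in \eqref{eq:pm}, when $Y$ is obtained by flipping each coordinate of $X$ independently with probability $q\in(0,\frac12)$. Comparison with the Gaussian channel limits the size of a possible intermediate phase. The proof is in Appendix~\ref{app:flip}.

\begin{proposition}[Bounded window for bit flips]\label{th:flip}
Let Assumption~\ref{hyp} hold, with $\sup_N|L_N|<\infty$. Let $q,q'\in(0,\frac12)$, and suppose that for some $0<t<t'$ and a standard Gaussian $\xi$,
\begin{equation}\label{eq:flip}
(1-2q)^2\le\E\big[\tanh^2(t+\sqrt t\,\xi)\big],\qquad
q'(1-q')\le\frac1{e^{4t'}+3}.
\end{equation}
Then $m^{\rm flip}_{\chi_N}(q)\,\big(1-m^{\rm flip}_{\chi_N}(q')\big)\to0$ for any logical bits $\chi_N$.
\end{proposition}

As $q\uparrow\frac12$, condition \eqref{eq:flip} allows $(1-2q')/(1-2q)\to1$. For fixed $q$ it leaves a gap.

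\section{General setting}\label{sec:general}

\subsection{Chaos decomposition}

We recall standard facts, for which we refer to \cite{NP}. The adjoint of $\partial_j$ is $\partial_j^*=\omega_j-\partial_j$. For $J=(j_1,\dots,j_k)\in\T^k$ we write $\partial_J=\partial_{j_1}\cdots\partial_{j_k}$, and similarly $\partial_J^*$. The Euclidean norm of a tensor is denoted by $|\cdot|$.

The $k$-th chaos consists of the polynomials $I_k(z)=\sum_Jz(J)\,\partial_J^*1$, where $z$ is a symmetric tensor of order $k$. We have
\begin{equation}\label{eq:Ik}
\|I_k(z)\|_2^2=k!\,|z|^2,\qquad\partial_jI_k(z)=k\,I_{k-1}(z(j,\cdot)),
\end{equation}
and the product formula
\begin{equation}\label{eq:prod}
I_k(z)\,I_n(w)=\sum_{r=0}^{k\wedge n}r!\binom kr\binom nr I_{k+n-2r}(z\otimes_rw).
\end{equation}
Here $z\otimes_rw$ is the symmetrised contraction over $r$ indices. For $1\le r<k$, let $\|z\|_{[r]}$ be the operator norm of $z$, viewed as a $\T^r\times\T^{k-r}$ matrix. Then
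\begin{equation}\label{eq:contr}
|z\otimes_rw|\le\|z\|_{[r]}\,|w| .
\end{equation}

If $G$ and all the $u_J$ belong to the $n$-th chaos, then
\begin{equation}\label{eq:grad}
\sum_{J\in\T^r}\|\partial_JG\|_2^2\le n^r\|G\|_2^2,\qquad
\Big\|\sum_{J\in\T^r}\partial_J^*u_J\Big\|_2^2\le(n+r)^r\sum_{J\in\T^r}\|u_J\|_2^2 .
\end{equation}
The second bound is dual to the first. The operator $\cN=\sum_j\partial_j^*\partial_j$ multiplies the $n$-th chaos by $n$. We use the Sobolev norms
\[
\|G\|_{(a)}^2:=\sum_{n\ge0}(1+n)^a\|G^{(n)}\|_2^2,\qquad a\ge0,
\]
and note that $\E|\nabla G|^2=\sum_nn\|G^{(n)}\|_2^2\le\|G\|_{(1)}^2$.

\subsection{Hypercontractivity}

Nelson's inequality states that, for $\theta\in(0,1)$,
\begin{equation}\label{eq:hyper}
\|T^\theta G\|_2\le\|G\|_{1+\theta^2}.
\end{equation}
Consequently the $L^u$ norms with $2\le u<\infty$ are equivalent on polynomials of bounded degree, uniformly in $\T$. This also holds for vector valued polynomials.

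\subsection{Replicas}

Fix a level $t$. Let $Y=\sqrt t\,\one+\omega$. Given $Y$, sample $c\in C$ with probability $e^{\sqrt t\langle c,Y\rangle}/\cZ(Y)$. The true word $\one$ and the sample $c$ are two replicas of the posterior.

\begin{lemma}[Two replicas]\label{th:replica}
The pairs $(Y,c)$ and $(cY,c)$ have the same law. Moreover, for every polynomial $Q$,
\begin{equation}\label{eq:BL}
\E\big[(Q(Y)-Q(cY))^2\big]\le\E\big[\,|\nabla Q(Y)-c\,(\nabla Q)(cY)|^2\big].
\end{equation}
\end{lemma}

\begin{proof}
Given $c$, the density of $Y$ is proportional to $e^{-V}$, where
\[
V(y)=\tfrac12|y|^2-\sqrt t\,\langle\one+c,y\rangle+\log\cZ(y).
\]
Since $C$ is a group and $c^2=\one$, we have $V(cy)=V(y)$. This proves the first claim. It also shows that $U(y)=Q(y)-Q(cy)$, which satisfies $U(cy)=-U(y)$, has mean zero given $c$.

The function $\log\cZ$ is convex, so $\nabla^2V\ge\mathrm{Id}$. The Brascamp--Lieb inequality \cite{BL} bounds the variance of $U$ under such a law by the mean of $|\nabla U|^2$. Averaging over $c$ gives \eqref{eq:BL}.
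\end{proof}

Let $F=\sum_\ell\chi(\ell)\pi_\ell$. It is $\chi$-odd, so $\E F(Y)=\E F(cY)=\E[\chi(c)F(Y)]=\E F(Y)^2$. This gives Nishimori's identity
\begin{equation}\label{eq:nishi}
\E[\chi(c)]=\E[F(Y)]=\E[F(Y)^2]=m_\chi(t).
\end{equation}

\section{Proof of the noise sensitivity criterion}\label{sec:ns}

Throughout this section we work under the hypotheses of Theorem~\ref{th:ns}. ``Odd'' means $\chi_N$-odd, and the index $N$ is often omitted.

\subsection{Preparation}

Let $\xi$ be a standard Gaussian vector in $\R^\T$, and set
\[
g(y):=\E\big[f\big(\rho y+\sqrt{1-\rho^2}\,\xi\big)\big].
\]
This function is smooth with bounded derivatives. It is odd, because $c\xi$ has the law of $\xi$. Since $\rho\sqrt{t'}=\sqrt t$, Mehler's formula shows that $g$ at level $t'$ is $T^\rho f$, with $f$ at level $t$. \emph{From now on we work at level $t'$}, and we write $s=\sqrt{t'}$. We have
\begin{equation}\label{eq:g}
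\|g^{(k)}\|_2\le\rho^k,\qquad\max_j\|\partial_jg\|_2\to0,
\end{equation}
and our goal is to show that $\|g\|_2\to0$.

Fix a free ultrafilter on $\mathbb N$, and write $\ulim$ for the limit along it. As the ultrafilter is arbitrary, it suffices to prove that $\ulim\|g\|_2=0$.

For sequences $G=(G_N)$ and $G'=(G'_N)$ bounded in $L^2$, we write $G\approx G'$ if $\ulim\|G-G'\|_2=0$. The classes form a Hilbert space $\cH$, with scalar product $\ulim\E[GG']$. The chaos projections act on $\cH$. By hypercontractivity, multiplication is well defined and continuous on classes of any given bounded degree.

Let $\cS$ be the space of sequences of smooth functions such that each derivative of each $G_N$ has polynomial growth, and $\sup_N\|G_N\|_{(a)}<\infty$ for all $a$. Then $g\in\cS$.

\subsection{Gaussian coordinates}

We call a sequence $G$ \emph{flat} if $\ulim\max_j\|\partial_jG\|_2=0$. Let $\cW_k\subseteq\cH$ consist of the classes of flat sequences in the $k$-th chaos. It is a closed subspace, by \eqref{eq:grad}. By \eqref{eq:Ik}, a sequence $I_k(z)$ with $k\ge1$ is flat exactly when $\ulim\max_j|z(j,\cdot)|=0$.

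The chaos components of a flat sequence are flat. The product of two flat sequences of bounded degree is flat, by the Leibniz rule, H\"older's inequality and hypercontractivity.

We call $I_k(z)\in\cW_k$, with $k\ge1$, \emph{primitive} if
\begin{equation}\label{eq:prim}
\ulim\|z\|_{[r]}=0\qquad\text{for all }1\le r<k .
\end{equation}
This is the asymptotic form of the eigenregularity of \cite{DS}. The primitives of degree $k$ form a closed subspace of $\cW_k$.

\begin{lemma}[Primitives generate]\label{th:generate}
Every element of $\cW_k$ is a limit in $\cH$ of linear combinations of products of primitives, of total degree at most $k$.
\end{lemma}

\begin{proof}
Suppose that $P=I_k(z)\in\cW_k$ is not primitive. Then $\lambda:=\|z\|_{[r]}$ has a positive ultralimit for some $r$. Choose unit singular vectors $u,v$ of the $\T^r\times\T^{k-r}$ matrix $z$, so that $zv=\lambda u$ and $z^{\mathsf T}u=\lambda v$.

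These equations show that $u$ and $v$ are symmetric tensors, and that $|u(j,\cdot)|$ and $|v(j,\cdot)|$ are at most $|z(j,\cdot)|/\lambda$. So $A=I_r(u)\in\cW_r$ and $B=I_{k-r}(v)\in\cW_{k-r}$. By \eqref{eq:prod}, we have $\E[P\,(AB)^{(k)}]=k!\,\lambda$.

Thus an element of $\cW_k$ is primitive if it is orthogonal to all $(AB)^{(k)}$ with $A\in\cW_r$, $B\in\cW_{k-r}$ and $1\le r<k$. Equivalently, $\cW_k$ is the closed span of the primitives and these elements. Now $(AB)^{(k)}$ differs from $AB$ by an element of $\cW_0+\dots+\cW_{k-1}$. The claim follows by induction on $k$, starting from the constants $\cW_0$.
\end{proof}

By \eqref{eq:g}, we have $g=\sum_kg^{(k)}$ in $\cH$, with $g^{(k)}\in\cW_k$. So $g$ is a limit of polynomials in countably many primitives. Orthonormalising within each degree, we may take these to be an orthonormal family
\[
Z_i=I_{k_i}(z_i),\qquad i\in I,
\]
where $I$ is $\mathbb N$ or a finite initial segment of it.

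Let $\gamma$ be the standard Gaussian measure on $\R^I$. For a finitely supported multi-index $\alpha$, let $H_\alpha$ be the normalised Hermite polynomial, and set $\|\alpha\|:=\sum_ik_i\alpha_i$. For $\psi=\sum_\alpha\psi_\alpha H_\alpha\in L^2(\gamma)$ we define
\[
\|\psi\|_{(a)}^2:=\sum_\alpha(1+\|\alpha\|)^a|\psi_\alpha|^2 .
\]
We say that $\psi\in\cE$ if $\sum_\alpha e^{\lambda\|\alpha\|}|\psi_\alpha|^2<\infty$ for some $\lambda>0$. We use the same definition for functions with values in a separable Hilbert space. The class $\cE$ is stable under each $\partial_i$.

The next lemma is the usual Malliavin calculus proof of the fourth moment theorem (see \cite{NP}), in the form that we need.

\begin{lemma}[Gaussian coordinates]\label{th:coord}
For $i,l\in I$ we have
\begin{equation}\label{eq:gram}
\langle\nabla Z_i,\nabla Z_l\rangle\approx k_i\,\delta_{il}.
\end{equation}
The map $\psi\mapsto\psi(Z)$ on polynomials extends to an isometry $\iota:L^2(\gamma)\to\cH$, which sends $H_\alpha$ into the chaos of order $\|\alpha\|$. Moreover $g=\iota(\varphi)$ for some $\varphi\in\cE$.
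\end{lemma}

\begin{proof}
By \eqref{eq:Ik} and \eqref{eq:prod}, the left side of \eqref{eq:gram} is a linear combination of the $I_{k_i+k_l-2r}(z_i\otimes_rz_l)$ with $1\le r\le k_i\wedge k_l$. The terms with $r<k_i\vee k_l$ are negligible, by \eqref{eq:contr} and \eqref{eq:prim}. If $k_i=k_l$, there remains the constant term $k_i\E[Z_iZ_l]$. This proves \eqref{eq:gram}.

For a polynomial $\psi$, the chain rule now gives
\begin{align*}
\cN[\psi(Z)]&=\sum_ik_iZ_i\,\partial_i\psi(Z)-\sum_{i,l}\partial_i\partial_l\psi(Z)\,\langle\nabla Z_i,\nabla Z_l\rangle\\
&\approx\sum_ik_i\big(Z_i\,\partial_i\psi(Z)-\partial_i^2\psi(Z)\big).
\end{align*}
In particular $\cN[H_\alpha(Z)]\approx\|\alpha\|\,H_\alpha(Z)$. So the class of $H_\alpha(Z)$ lies in the chaos of order $\|\alpha\|$, and $\ulim\E H_\alpha(Z)=0$ for $\alpha\ne0$. Hence $\ulim\E\psi(Z)=\int\psi\,d\gamma$ for every polynomial $\psi$, which gives the isometry.

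The range of $\iota$ is closed, so it contains $g$. Finally $\sum_{\|\alpha\|=k}\varphi_\alpha^2=\ulim\|g^{(k)}\|_2^2\le\rho^{2k}$, and so $\varphi\in\cE$.
\end{proof}

We say that $G\in\cS$ \emph{represents} $\psi$ if $\iota(\psi)$ is the class of $G$. In that case, for every polynomial $\tilde\psi$ and every $a$,
\begin{equation}\label{eq:sob}
\ulim\|G-\tilde\psi(Z)\|_{(a)}=\|\psi-\tilde\psi\|_{(a)} .
\end{equation}
Indeed, the weights of each chaos agree, and the tails are controlled by the norm $\|\cdot\|_{(a+1)}$.

\subsection{Derivatives of odd functions}

The derivative $\partial_j$ does not commute with the gauge symmetry. We correct it by a factor that is odd in $y_j$, and that is close to the identity when it is spread over many coordinates.

\begin{proposition}[Derivatives are odd]\label{th:deriv}
For every multi-index $\alpha$, the function $\partial^\alpha\varphi$ is represented by a sequence of odd functions in $\cS$.
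\end{proposition}

\begin{proof}
For $\alpha=0$ we take $g$. By induction, suppose that an odd $G\in\cS$ represents $\psi\in\cE$. Fix $i\in I$, and write $z=z_i$ and $k=k_i$. We look for an odd representative of $\partial_i\psi$.

\smallskip\noindent
\emph{Step 1. The operator $A:=\sum_{J\in\T^k}z(J)\,\partial_J$ acts as $\partial_i$.}
Let $P,Q$ have bounded degree and bounded norm. By the Leibniz rule,
\[
A(PQ)=(AP)\,Q+P\,(AQ)+\sum_{r=1}^{k-1}\binom kr\big\langle z,\nabla^rP\otimes\nabla^{k-r}Q\big\rangle .
\]
The $r$-th scalar product is at most $\|z\|_{[r]}\,|\nabla^rP|\,|\nabla^{k-r}Q|$ in absolute value. It is negligible by \eqref{eq:prim} and hypercontractivity. So $A$ is asymptotically a derivation.

Next we check that $AZ_l\approx\delta_{il}$. If $k_l<k$, then $AZ_l=0$. If $k_l=k$, then $AZ_l=\E[Z_iZ_l]$. If $k_l>k$, then $AZ_l$ is a constant multiple of $I_{k_l-k}(z_l\otimes_kz)$, which is negligible because $Z_l$ is primitive. Hence $A[\tilde\psi(Z)]\approx(\partial_i\tilde\psi)(Z)$ for every polynomial $\tilde\psi$.

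By Cauchy--Schwarz and \eqref{eq:grad}, $A$ is bounded from $\|\cdot\|_{(a+k)}$ to $\|\cdot\|_{(a)}$, uniformly in $N$. Let $\tilde\psi\to\psi$ in $\|\cdot\|_{(k)}$ and use \eqref{eq:sob}. We find that $AG\in\cS$ represents $\partial_i\psi$.

\smallskip\noindent
\emph{Step 2. A gauge covariant version.}
Since $y_j=s+\omega_j$, we have
\[
E_j:=\frac{y_j-\partial_j}{s}=1+\frac1s\,\partial_j^* .
\]
Define
\[
\cD:=\sum_{J=(j_1,\dots,j_k)}z(J)\,E_{j_1}\cdots E_{j_k}\,\partial_J .
\]
Under the substitution $y\mapsto cy$, both $E_j$ and $\partial_j$ are multiplied by $c_j$. Each index appears once in each role, so $\cD$ commutes with the substitution. Therefore $\cD G$ is odd.

\smallskip\noindent
\emph{Step 3. Comparison.}
Expanding the product and using the symmetry of $z$, we get
\[
\cD=A+\sum_{r=1}^k\binom kr s^{-r}B_r,\qquad
B_rG:=\sum_{J'\in\T^r}\partial_{J'}^*u_{J'},
\]
where
\[
u_{J'}:=\sum_{J''\in\T^{k-r}}z(J',J'')\,\partial_{J'}\partial_{J''}G .
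\]
Suppose first that $G$ lies in the $n$-th chaos. Since $r\ge1$, Cauchy--Schwarz and \eqref{eq:grad} give
\[
\sum_{J'}\|u_{J'}\|_2^2\le\max_{J'}|z(J',\cdot)|^2\sum_{J\in\T^k}\|\partial_JG\|_2^2
\le\max_j|z(j,\cdot)|^2\,n^k\,\|G\|_2^2 .
\]
We then apply the second bound in \eqref{eq:grad}. As $B_r$ sends the $n$-th chaos to the chaos of order $n-k+r\le n$, we can sum over $n$ and obtain, for general $G$,
\[
\|B_rG\|_{(a)}\le\max_j|z(j,\cdot)|\;\|G\|_{(a+2k)} .
\]
Because $Z_i$ is flat, it follows that $\cD G\in\cS$ and $\cD G\approx AG$. So $\cD G$ is the required representative.
\end{proof}

We also need a form of unique continuation.

\begin{lemma}[Unique continuation]\label{th:uc}
Let $\Psi\in\cE$ take values in a separable Hilbert space. For $\gamma$-a.e.\ $x$, the mean $\int\Psi\,d\gamma$ belongs to the closed linear span of the vectors $\partial^\alpha\Psi(x)$.
\end{lemma}

\begin{proof}
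For $n\in I$, let $\cN_n=\sum_{i\le n}(x_i\partial_i-\partial_i^2)$. It multiplies $H_\alpha$ by $\alpha_1+\dots+\alpha_n$. The finite measure
\[
w=\sum_\alpha|\Psi_\alpha|^2\,\delta_{\alpha_1+\dots+\alpha_n}
\]
has an exponential moment, so polynomials are dense in $L^2(w)$. Approximating the indicator of $\{0\}$, we find polynomials $P$ such that $P(\cN_n)\Psi$ is arbitrarily close in $L^2(\gamma)$ to the average of $\Psi$ over $x_1,\dots,x_n$. As $n$ increases, these averages converge in $L^2(\gamma)$ to $\int\Psi\,d\gamma$.

So the mean is the a.e.\ limit of a sequence of functions of the form $P(\cN_n)\Psi$. At a.e.\ $x$, each of these is a finite linear combination of the vectors $\partial^\alpha\Psi(x)$.
\end{proof}

\subsection{Passing to the limit with two replicas}

Let $(Y,c)$ be as in Lemma~\ref{th:replica}, at level $t'$. Define the vectors
\[
e_i:=\frac{\nabla Z_i(Y)}{\sqrt{k_i}},\qquad e_i':=\frac{c\,(\nabla Z_i)(cY)}{\sqrt{k_i}},
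\]
and consider the joint law of
\[
x_i=Z_i(Y),\qquad x_i'=Z_i(cY),\qquad\sigma=\chi(c),\qquad O_{il}=\langle e_i,e_l'\rangle\qquad(i,l\in I).
\]
Since $cY$ has the law of $Y$, each of these variables has bounded moments of every order. So the joint laws converge weakly along the ultrafilter, and so do their moments. \emph{From now on $(x,x',\sigma,O)$ has the limit law.}

By Lemma~\ref{th:coord}, both $x$ and $x'$ have law $\gamma$. By \eqref{eq:gram}, both $(e_i)$ and $(e_i')$ are asymptotically orthonormal. So $O$ is a.s.\ a contraction on $\ell^2(I)$, and
\[
M:=2\,\mathrm{Id}-O-O^{\mathsf T}\qquad\text{satisfies}\qquad0\le M\le4\,\mathrm{Id}.
\]
By \eqref{eq:nishi} and \eqref{eq:nshyp},
\begin{equation}\label{eq:sigma}
\P(\sigma=-1)=\ulim\tfrac12\big(1-m_{\chi_N}(t')\big)>0 .
\end{equation}

For a sequence $b=(b_i)_{i\in I}$, write $\hat b=(\sqrt{k_i}\,b_i)_{i\in I}$. We apply \eqref{eq:BL} to $Q=\sum_ib_iZ_i$, with $b$ finitely supported, and pass to the limit. This gives
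\begin{equation}\label{eq:BLlim}
\E\big[(\langle b,x\rangle-\langle b,x'\rangle)^2\big]\le\E\langle\hat b,M\hat b\rangle .
\end{equation}
By continuity, \eqref{eq:BLlim} holds whenever $\hat b\in\ell^2(I)$.

For scalar $\psi\in\cE$, let $D\psi:=(\sqrt{k_i}\,\partial_i\psi)_{i\in I}$. This is an $\ell^2(I)$-valued element of $\cE$, and $\int|D\psi|^2d\gamma\le\|\psi\|_{(1)}^2$.

\begin{lemma}[Limit relations]\label{th:limit}
Almost surely, for every multi-index $\alpha$,
\begin{equation}\label{eq:rel}
\partial^\alpha\varphi(x')=\sigma\,\partial^\alpha\varphi(x)
\qquad\text{and}\qquad
M\,D\partial^\alpha\varphi(x)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\partial^\alpha\varphi$, and let $G$ be an odd representative from Proposition~\ref{th:deriv}. For every $N$ we have exactly
\[
G(cY)=\chi(c)\,G(Y),\qquad c\,(\nabla G)(cY)=\chi(c)\,\nabla G(Y).
\]
We replace $G$ by $\tilde\psi(Z)$, where $\tilde\psi$ is a polynomial. The errors are controlled by \eqref{eq:sob}, at $cY$ as well as at $Y$. The gradient of $\tilde\psi(Z)$ at $Y$ is $\sum_i(D\tilde\psi)_i(Z(Y))\,e_i$. Taking the limit, we obtain
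\begin{gather*}
\E\big[(\tilde\psi(x')-\sigma\tilde\psi(x))^2\big]\le4\|\psi-\tilde\psi\|_{(0)}^2,\\
\E\Big[|D\tilde\psi(x)|^2+|D\tilde\psi(x')|^2-2\sigma\langle D\tilde\psi(x),O\,D\tilde\psi(x')\rangle\Big]\le4\|\psi-\tilde\psi\|_{(1)}^2 .
\end{gather*}
Now let $\tilde\psi\to\psi$ in $\|\cdot\|_{(1)}$. The first line gives the first relation in \eqref{eq:rel}, for every $\alpha$.

Applying that relation to each $\partial_i\psi$, we get $D\psi(x')=\sigma D\psi(x)$. The second line then becomes $\E\langle D\psi(x),M\,D\psi(x)\rangle\le0$. Since $M\ge0$, this forces $M\,D\psi(x)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ns}}

For a multi-index $\beta$, set
\[
b_\beta:=\Big(\int\partial_i\partial^\beta\varphi\,d\gamma\Big)_{i\in I},
\qquad\text{so that}\qquad
\hat b_\beta=\int D\partial^\beta\varphi\,d\gamma\in\ell^2(I).
\]
By \eqref{eq:rel}, all derivatives of $\Psi=D\partial^\beta\varphi$ at $x$ lie in the kernel of $M$, which is closed. Lemma~\ref{th:uc} then gives $M\hat b_\beta=0$ a.s. Since $b_\beta$ is deterministic, \eqref{eq:BLlim} applies and yields
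\begin{equation}\label{eq:inv}
\langle b_\beta,x\rangle=\langle b_\beta,x'\rangle\qquad\text{a.s., for every }\beta .
\end{equation}

Let $V\subseteq\ell^2(I)$ be the closed span of the $b_\beta$. We claim that each $\partial^\alpha\varphi$ is a measurable function of the variables $\langle b_\beta,\cdot\rangle$. Up to a factor $n!$, its $n$-th Wiener kernel under $\gamma$ is the symmetric tensor
\[
\Big(\int\partial_{i_1}\cdots\partial_{i_n}\partial^\alpha\varphi\,d\gamma\Big)_{i_1,\dots,i_n\in I}.
\]
If we fix all indices but one, we obtain one of the vectors $b_\beta$. So the kernel lies in $V^{\otimes n}$, which proves the claim.

By \eqref{eq:inv}, it follows that $\partial^\alpha\varphi(x')=\partial^\alpha\varphi(x)$ a.s. Comparing with \eqref{eq:rel}, we see that on the event $\{\sigma=-1\}$ all the $\partial^\alpha\varphi(x)$ vanish. This event has positive probability, by \eqref{eq:sigma}. Lemma~\ref{th:uc}, applied to $\Psi=\partial^\beta\varphi$, then shows that $\int\partial^\beta\varphi\,d\gamma=0$ for every $\beta$.

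These integrals are non-zero multiples of the Hermite coefficients of $\varphi$, so $\varphi=0$. Hence $\ulim\|g\|_2=0$. As $\|g^{(k)}\|_2=\rho^k\|f^{(k)}\|_2$, we have proved \eqref{eq:nsconc}.\qed

\section{Proof of the sharp threshold}\label{sec:sharp}

We fix $0<t<t'$ and $\rho=\sqrt{t/t'}$. In this section all functions are taken at level $t$.

\subsection{Influences of a decoder}

A \emph{symmetric decoder} is a family of measurable functions $G_\ell:\R^\T\to[0,1]$, indexed by $\ell\in L$, such that $\sum_\ell G_\ell=1$ and
\[
G_\ell(cy)=G_{[c]\ell}(y)\quad\forall c\in C,\qquad
G_{h\ell}(hy)=G_\ell(y)\quad\forall h\in\Gamma .
\]
One example is the posterior $G_\ell=\pi_\ell$. Another is the optimal decoder, for which $G_\cdot(y)$ is uniform on the maximisers of $\pi_\cdot(y)$. We set
\[
\mu(\ell):=\E[G_\ell],\qquad f_\chi:=\sum_{\ell\in L}\chi(\ell)\,G_\ell .
\]
Then $f_\chi$ is $\chi$-odd and $|f_\chi|\le1$. The probability measure $\mu$ is $\Gamma$-invariant, and $\mu(1)$ is the success probability of the decoder.

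The function $f_\chi$ need not have any permutation symmetry. Nevertheless its influences are small for most $\chi$. As in the key bound of \cite{CD}, we use hypercontractivity to turn smallness in $L^1$ into smallness of the low degree part. Let $\operatorname{avg}_\chi$ denote the uniform average over all characters of $L$.

\begin{lemma}[Small influences]\label{th:infl}
For every symmetric decoder and every $\eta\in(0,1)$,
\[
\operatorname{avg}_\chi\max_{j\in\T}\Inf_j^\rho[f_\chi]\le2K_\rho\Big(\eta^{\frac{1-\rho}{1+\rho}}+\frac1{\eta R}\Big),
\qquad K_\rho=\sup_kk\rho^k .
\]
\end{lemma}

\begin{proof}
Since $k\rho^{2k}\le K_\rho\rho^k$, inequality \eqref{eq:hyper} with $\theta=\sqrt\rho$ gives
\begin{equation}\label{eq:total}
\sum_j\Inf_j^\rho[G_\ell]\le K_\rho\|T^{\sqrt\rho}G_\ell\|_2^2\le K_\rho\|G_\ell\|_{1+\rho}^2\le K_\rho\,\mu(\ell)^{\frac2{1+\rho}} .
\end{equation}
Let $H=\{\ell:\mu(\ell)\ge\eta\}$. This set is $\Gamma$-invariant and $|H|\le1/\eta$. We write $f_\chi=f'_\chi+f''_\chi$, where $f'_\chi$ collects the terms with $\ell\in H$.

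By orthogonality of characters and \eqref{eq:total},
\[
\operatorname{avg}_\chi\sum_j\Inf_j^\rho[f''_\chi]=\sum_{\ell\notin H}\sum_j\Inf_j^\rho[G_\ell]\le K_\rho\,\eta^{\frac{1-\rho}{1+\rho}} .
\]

The function $j\mapsto\sum_{\ell\in H}\Inf^\rho_j[G_\ell]$ is constant on $\Gamma$-orbits. By \eqref{eq:total} its sum over $j$ is at most $K_\rho$, so it is bounded by $K_\rho/R$. Cauchy--Schwarz then gives $\Inf_j^\rho[f'_\chi]\le|H|\,K_\rho/R$ for all $j$ and $\chi$.

We conclude using $\Inf^\rho_j[f_\chi]\le2\,\Inf^\rho_j[f'_\chi]+2\,\Inf^\rho_j[f''_\chi]$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

The case $k=0$ of Theorem~\ref{th:ns} can be restated as follows. For every $\varepsilon>0$ there is $\delta>0$ such that, for any code, any logical bit $\chi$ and any $\chi$-odd $f$ with $|f|\le1$,
\[
\max_j\Inf_j^\rho[f]\le\delta\qquad\Longrightarrow\qquad|\E f|\,\big(1-m_\chi(t')\big)\le\varepsilon .
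\]
Indeed, a sequence of counterexamples with $\delta\to0$ would contradict that theorem.

We combine this with Markov's inequality and Lemma~\ref{th:infl}, taking $\eta=R_N^{-1/2}$. For any sequence of symmetric decoders we obtain
\begin{equation}\label{eq:key}
\lim_{N\to\infty}\operatorname{avg}_\chi\,|\E f_\chi|\,\big(1-m_\chi(t')\big)=0 .
\end{equation}

First take $G_\ell=\pi_\ell$. Then $\E f_\chi=m_\chi(t)$, by \eqref{eq:nishi}. If $|L_N|$ is bounded, every term of the average in \eqref{eq:key} must tend to zero. This proves \eqref{eq:sharpbit}.

Next take the optimal decoder, so that $\mu(1)=p(t)$. Let $\mu'$ be the law of the class $[c]$ of the replica at level $t'$. By \eqref{eq:nishi}, we have $m_\chi(t')=\sum_\ell\chi(\ell)\mu'(\ell)$. Orthogonality of characters gives
\begin{equation}\label{eq:fourier}
\operatorname{avg}_\chi\,\E f_\chi\,\big(1-m_\chi(t')\big)=\mu(1)-\sum_\ell\mu(\ell)\mu'(\ell)
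=\sum_{\ell\ne1}\mu'(\ell)\big(\mu(1)-\mu(\ell)\big).
\end{equation}
Since $\mu$ is $\Gamma$-invariant, $\mu(\ell)\le(1-p(t))/\kappa$ for $\ell\ne1$. Hence, for such $\ell$,
\[
\mu(1)-\mu(\ell)\ge\Big(1+\frac1\kappa\Big)\Big(p(t)-\frac1{\kappa+1}\Big).
\]
Also $\mu'(1)\le p(t')$, because sampling from the posterior is one possible way to decode. So whenever $p(t)>1/(\kappa+1)$, the right side of \eqref{eq:fourier} is at least
\[
\Big(p(t)-\frac1{\kappa+1}\Big)\big(1-p(t')\big).
\]
The left side of \eqref{eq:fourier} tends to zero by \eqref{eq:key}. This proves \eqref{eq:sharp}.\qed

\appendix

\section{High and low noise on the torus}\label{app:bounds}

We show that $m_N(a)\to0$ and $m_N(b)\to1$ for suitable $a,b$, in the setting of Theorem~\ref{th:EA}. Both arguments are standard \cite{DKLP,AMMSS}.

Let $\theta$ be the total variation distance between the laws $N(\pm\sqrt t,1)$. The observation \eqref{eq:channel} can be simulated from one in which each $X_e$ is revealed with probability $\theta$ and erased otherwise. Suppose that the product of $\tau$ along every revealed cycle is $1$. Then some element of $\tau S$ equals $1$ on all revealed edges, so $\chi(X)$ is uniform given the revealed values.

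Otherwise some revealed cycle winds around the torus, and it contains a self-avoiding path of $N-1$ edges. Hence $m_N(t)\le N^d(2d\theta)^{N-1}$, which tends to zero for small $t$.

For large $t$, take $X=\one$. Let $c$ maximise $\langle c,Y\rangle$ among all edge configurations with product $1$ around each plaquette. We estimate $\chi(X)$ by the product of $c$ along a loop in direction $1$.

Call two edges adjacent if they share a plaquette. Each connected component of $\{e:c_e=-1\}$ can be flipped without violating the plaquette constraints. If the estimate is wrong, some component $A$ meets every straight loop in direction $1$ an odd number of times. Then $|A|\ge N$, and $\sum_{e\in A}Y_e\le0$ by maximality.

At most $K^n$ connected sets of size $n$ contain a given edge, where $K=K(d)$. So the error probability is at most $dN^d\sum_{n\ge N}K^ne^{-tn/2}$. This tends to zero for large $t$, and then $m_N(t)\to1$.

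\section{Proof of Proposition~\ref{th:flip}}\label{app:flip}

A channel $W$ is \emph{less noisy} than $W'$ if every random variable has at least as much mutual information with the output of $W$ as with the output of $W'$, the inputs being the same and the channel noise independent. The relation passes to product channels, by replacing one coordinate at a time and using the chain rule. It holds if and only if the difference of the two input--output informations is a concave function of the input law \cite{vD}.

Consider a symmetric channel with input in $\{\pm1\}$. Let $U$ be the square of the posterior mean of a uniform input. As a function of the input mean $u\in(-1,1)$, the information in nats has second derivative $-\E[U/(1-u^2U)]$. So $W$ is less noisy than $W'$ if it has the larger value of $\E[U/(1-u^2U)]$ for all $u$.

For bit flips, $U=(1-2q)^2$ is constant. For the Gaussian channel, $U=\tanh^2(t+\sqrt t\,\xi)$, and $V:=U/(1-U)$ has mean $(e^{4t}-1)/4$. The quantity
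\[
\frac U{1-u^2U}=\frac V{1+(1-u^2)V}
\]
is increasing and convex in $U$, and it is increasing and concave in $V$. By Jensen's inequality and \eqref{eq:flip}, the Gaussian channel at level $t$ is less noisy than flips at rate $q$. Likewise, flips at rate $q'$ are less noisy than the Gaussian channel at level $t'$.

For a non-trivial logical bit, the mutual information between $\chi(X)$ and $Y$ is bounded away from $0$ exactly when $m_\chi$ is. It tends to $\log2$ exactly when $m_\chi\to1$. Suppose that $m^{\rm flip}_{\chi_N}(q)$ is bounded away from $0$ along a subsequence. Then so is $m_{\chi_N}(t)$. By \eqref{eq:sharpbit} we get $m_{\chi_N}(t')\to1$, and hence $m^{\rm flip}_{\chi_N}(q')\to1$.\qed

\end{document}
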